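\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A trace formula for commuting row contractions]{A trace formula for functions of commuting row contractions and multipliers of the Drury--Arveson space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
{\bf Abstract.} We prove a Lifshits--Krein trace formula for arbitrary commuting row contractions $T=(T_1,\dots,T_d)$ and $R=(R_1,\dots,R_d)$ with $R_j-T_j\in\bS_1$. There are weak-star continuous functionals $\bxi_j$ on the multiplier algebra of the Drury--Arveson space, of norm at most $C_d\|R-T\|_{\bS_1}$, such that $\trace(f(R)-f(T))=\sum_j\bxi_j(\p_jf)$. The tuples need not be joined by a commuting path and need not have normal dilations. For the symmetrized functional calculus it is enough that one tuple commute. In that setting we describe exactly the functions for which the trace is Lipschitz, and we show that the remaining commutativity assumption cannot be dropped.

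\medskip

{\bf R\'esum\'e.} Nous \'etablissons une formule de trace de Lifshits--Krein pour deux contractions en ligne commutatives dont la diff\'erence est de classe trace. Le d\'ecalage spectral appartient au pr\'edual de l'alg\`ebre des multiplicateurs de l'espace de Drury--Arveson.\par}

\section{\bf Introduction}

The trace formula
$$
\trace\big(f(B)-f(A)\big)=\int f'(t)\bxi(t)\,dt
$$
goes back to Lifshits \cite{L}. Krein \cite{Kr}, \cite{Kr2} proved it, with an integrable spectral shift function $\bxi$, for self-adjoint and for unitary operators with trace class difference. The case of contractions took much longer. After work of Langer, Rybkin, Krein, Adamjan and Neidhardt, and Malamud and Neidhardt (see \cite{MN}, \cite{MNP2} for the history), it was settled by Malamud, Neidhardt and Peller \cite{MNP}. Since $L^1/H^1_0$ is the predual of $H^\infty$, their existence theorem says that for contractions $T$ and $R$ with $R-T\in\bS_1$, {\it the trace of $f(R)-f(T)$ is a weak-star continuous functional of $f'\in H^\infty$.}

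In one variable the basic estimate comes from differentiating along the segment $T+t(R-T)$ and applying von Neumann's inequality. For commuting tuples this argument breaks down, because the segment leaves the set of commuting tuples. Skripka \cite{Sk} obtained a multivariable trace formula for tuples of contractions by assuming that all tuples on the segment commute and have normal dilations. The first assumption amounts to commutativity of the perturbations $R_j-T_j$. Aleksandrov, Peller and Potapov \cite{APP} asked for a multivariable formula for commuting self-adjoint tuples. Chattopadhyay, Giri, Pradhan and Usachev \cite{CGPU} treated self-adjoint and dissipative tuples. For the usual trace they either assume that the segment commutes or allow higher derivatives of $f$ in the formula.

In this paper we prove the multivariable analog of the existence theorem of \cite{MNP}, with no assumption on the segment, in the setting of Drury \cite{D} and Arveson \cite{A}. A tuple $T=(T_1,\dots,T_d)$ of operators on a Hilbert space $\mathcal H$ is a {\it row contraction} if $\sum T_jT_j^*\le I$. It is {\it strict} if $\|\sum T_jT_j^*\|<1$. The {\it Drury--Arveson space} $H^2_d$ is the space on the unit ball $\B\subset\mathbb C^d$ with reproducing kernel $k(z,w)=(1-\la z,w\ra)^{-1}$. Its multiplier algebra $\M$ is a weak-star closed operator algebra, equal to $H^\infty$ when $d=1$. The sharp form of von Neumann's inequality for commuting row contractions is $\|f(T)\|\le\|f\|_\M$. For $d\ge2$ the multiplier norm cannot be replaced by a multiple of the supremum norm. We refer to \cite{H} for background.

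We write $\|R-T\|_{\bS_1}$ for the trace norm of the row $(R_1-T_1,\dots,R_d-T_d)$. Our main result, Theorem \ref{main}, contains the following statement.

\medskip

{\bf Theorem.} {\it Let $T$ and $R$ be commuting row contractions with trace class difference. Then there exist weak-star continuous functionals $\bxi_1,\dots,\bxi_d$ on $\M$ such that $\|\bxi_j\|\le C_d\|R-T\|_{\bS_1}$ and, for every polynomial $f$,}
\begin{equation}\label{tf}
\trace\big(f(R)-f(T)\big)=\sum_{j=1}^d\bxi_j(\p_jf).
\end{equation}

\medskip

Weak-star continuity is the form that absolute continuity takes in this theory, see \cite{CD}. Explicitly, $\bxi_j(g)=\la gu_j,v_j\ra$ with $u_j,v_j\in H^2_d\otimes\ell^2$. For $d=1$ we recover the integrable spectral shift function of \cite{MNP}, by a different proof.

In fact only $T$ has to commute. For an arbitrary tuple $R$ we define $f(R)$ by averaging each monomial over all orderings of its factors (cf.\ \cite{J}). Equivalently, $f\mapsto f(R)$ is linear and takes $\la z,w\ra^n$ to $(\sum\bar w_jR_j)^n$. Our second result, Theorem \ref{sharp}, shows that in this generality the multiplier norm of $\nabla f$ is exactly the right quantity. It also shows that the estimate fails if neither tuple commutes. Thus the trace of $f(X)$ is Lipschitz {\it at} commuting tuples although its gradient is unbounded on the set of row contractions.

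The proof has two steps. First we compare both tuples with one damped operator pencil, in the spirit of the perturbation determinant method \cite{MN} and of Kato's smooth perturbations \cite{Ka}. This reduces the problem, up to a bounded Hankel form, to the trace of a single damped resolvent. Then an energy identity expresses that trace through bounded terms and one term that measures the failure of commutativity. The Cauchy--Schwarz inequality loses a logarithm on this term. We remove the logarithm by varying the strength of the damping and balancing a Hilbert space estimate against a Carleson measure estimate.

\section{\bf Multipliers and a Carleson weight}

Constants denoted by $C$ or implied by $\ls$ depend only on $d$ and on fixed integer parameters. Unless stated otherwise, functions are holomorphic in $\B$ and take scalar or Hilbert--Schmidt values. We write $|\cdot|_p$ for the $\bS_p$ norm of a value and $|\cdot|_\infty$ for its operator norm. The norm and inner product of $H^2_d\otimes\bS_2$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$. The {\it degrees} of $f$ are the degrees of its nonzero homogeneous terms.

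Let $M_j$ be multiplication by $z_j$, and put
$$
\N=\sum z_j\p_j,\qquad\D=I+\N,\qquad f_{(r)}(z)=f(rz).
$$
Tuples such as $\p f=(\p_jf)_j$, $M^*f=(M_j^*f)_j$ and $\bar zf=(\bar z_jf)_j$ are regarded as columns. We have
\begin{equation}\label{shift}
\sum_jM_jM_j^*f=f-f(0),\qquad\D M_j^*=M_j^*\N=\p_j.
\end{equation}
Rotations $z\mapsto e^{i\theta}z$ preserve the multiplier norm, so dilations do not increase it. Since $\|\D^{-i}f\|^2\asymp\int_0^1\|f_{(r)}\|^2(1-r)^{2i-1}dr$ for $i\ge1$, it follows that
\begin{equation}\label{neg}
\|\D^{-i}(gf)\|\ls\|g\|_\M\|\D^{-i}f\|,\qquad i\ge0.
\end{equation}

Let $\sigma$ be normalized measure on the sphere $\Sp$. If $f$ is homogeneous of degree $n$, then
\begin{equation}\label{sph}
\|f\|^2=c_n\int_\Sp|f|_2^2\,d\sigma,\qquad c_n=\binom{n+d-1}{n}.
\end{equation}
Put $\delta(z)=1-|z|^2$, $d\lambda=\delta^{-d}dV$ and $[f]_{i,p}=\delta^i\sum_{j\le i}|\N^jf|_p$. We omit $p$ for scalar functions. Integration in polar coordinates gives
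\begin{equation}\label{LP}
\int_\B[f]_{i,2}^2\,d\lambda\asymp\|f\|^2\quad(i\ge d),\qquad
\int_\B|f|_2^2\,\delta^{2d}d\lambda\asymp\|\D^{-d}f\|^2.
\end{equation}

Let $\varrho(z,w)=|1-\la z,w\ra|^2\delta(z)^{-1}\delta(w)^{-1}$. This is the square of the hyperbolic cosine of the Bergman distance. It is invariant under automorphisms of $\B$, and
$$
\varrho(z,w)\le4\varrho(z,z')\varrho(z',w),\qquad\delta(z)\le4\varrho(z,w)\delta(w).
$$
Let $f^\#_p(z)$ be the supremum of $|f|_p$ over the Bergman ball $\{w:\varrho(z,w)\le2\}$. This ball has size $\delta(z)$ in the complex normal direction and $\delta(z)^{1/2}$ in the complex tangential directions. Hence the Cauchy estimates give
\begin{equation}\label{cauchy}
[f]_{i,p}+\delta^{1/2}|\p f-\bar z\N f|_p\ls f_p^\#.
\end{equation}

\begin{lem}\label{comm}
Let $F$ be an operator-valued multiplier, and let all degrees of $h$ be at least $n\ge1$. Then
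$$
\|M^*(Fh)-FM^*h\|\le n^{-1/2}\|F\|_\M\|h\|.
$$
\end{lem}

\begin{proof}
Put $V=M^*(Fh)-FM^*h$. By \eqref{shift}, $\sum z_jV_j=0$, and so $\|V\|^2=-\la FM^*h,V\ra$. For $\alpha\in\{1,\dots,d\}^n$ and $1\le i\le n$ put
$$
\eta_\alpha=FM_{\alpha_1}^*\cdots M_{\alpha_n}^*h,\qquad V^{(i)}_\alpha=\Big(\prod_{q\ne i}M^*_{\alpha_q}\Big)V_{\alpha_i}.
$$
As families indexed by $\alpha$, these satisfy $\|\eta\|\le\|F\|_\M\|h\|$ and $\|V^{(i)}\|\le\|V\|$. Moreover,
$FM_j^*h=\sum_{\alpha_n=j}z_{\alpha_1}\cdots z_{\alpha_{n-1}}\eta_\alpha$. Since $\eta_\alpha$ is symmetric in $\alpha$,
$$
\la FM^*h,V\ra=\la\eta,V^{(n)}\ra=\Big\la\eta,\frac1n\sum_iV^{(i)}\Big\ra.
$$
It remains to show that $\la V^{(i)},V^{(i')}\ra\le0$ for $i\ne i'$, for then $\|\frac1n\sum V^{(i)}\|\le n^{-1/2}\|V\|$. We may treat each homogeneous part of $V$ separately, and parts of degree less than $n-1$ contribute nothing. For degree $N\ge n-1$, \eqref{shift} gives
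$$
\la V^{(i)},V^{(i')}\ra=\sum_{j,j'}\la M_{j'}^*V_j,M_j^*V_{j'}\ra
=\frac1N\sum_{j'}\Big\la\sum_jz_j\p_{j'}V_j,V_{j'}\Big\ra=-\frac{\|V\|^2}N.
$$
The last equality follows by differentiating $\sum z_jV_j=0$.
\end{proof}

{\it From now until the end of Section 4, $g$ is a scalar polynomial with $\|g\|_\M\le1$.} The next lemma is a regularized form of the Carleson condition of Ortega and F\`abrega \cite{OF}. The use of $\re k$ in its proof comes from \cite{ARS}.

\begin{lem}\label{weight}
There is a function $\omega\ge0$ on $\B$ such that
$$
[g]_d\ls\omega,\qquad\omega(z)\ls\varrho(z,w)^C\omega(w),\qquad\int_\B\omega^2|f|_2^2\,d\lambda\ls\|f\|^2.
$$
\end{lem}

\begin{proof}
Put $d\mu=[g]_d^2\,d\lambda$. The identity
$f\N^ig=\sum_j(-1)^j\binom ij\N^{i-j}(g\N^jf)$, together with \eqref{neg} and \eqref{LP}, shows that $\int|f|^2d\mu\ls\|f\|^2$. By duality, and by splitting a function into nonnegative parts, such an embedding for a measure $\mu$ is equivalent to
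\begin{equation}\label{real}
\iint\re k(z,w)\,\varphi(z)\varphi(w)\,d\mu(z)\,d\mu(w)\ls\int\varphi^2d\mu,\qquad\varphi\ge0.
\end{equation}
Let $L=d+4$ and
$$
\omega(z)^2=\int\varrho(z,w)^{-L}\delta(w)^{-1}d\mu(w).
$$
The first assertion follows from subharmonicity of $|\N^ig|^2$, and the second from the submultiplicativity of $\varrho$.

The function $\re k$ is positive and pluriharmonic in each variable. By Harnack's inequality, $\re k(z,\cdot)\le4\varrho(z,w)\re k(w,\cdot)$. Thus the left side of \eqref{real} for $\omega^2d\lambda$ and $\varphi$ is at most $16$ times the left side for $\mu$ and
$$
\psi(w)=\delta(w)^{-1}\int\varphi(z)\varrho(z,w)^{1-L}d\lambda(z).
$$
The measure $\delta^{-1}d\lambda$ is invariant, so
$$
\delta(w)^{-1}\int\varrho(z,w)^{2-L}d\lambda(z)\le4\int\varrho(z,0)^{3-L}\delta(z)^{-1}d\lambda(z)\ls1.
$$
The Cauchy--Schwarz inequality now gives $\int\psi^2d\mu\ls\int\varphi^2\omega^2d\lambda$. This proves \eqref{real} for $\omega^2d\lambda$.
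\end{proof}

The functions $\omega$ and $\delta$ vary by bounded factors on Bergman balls. By subharmonicity we may therefore replace $|f|_2$ by $f_2^\#$ in Lemma \ref{weight}. The second inequality below is due to Richter and Sunkes \cite{RS}.

\begin{lem}\label{prod}
For $a,b\in H^2_d\otimes\bS_2$ and $N\ge2d$,
$$
\int_\B\omega\,[ab]_{N,1}\,d\lambda\ls\|a\|\,\|b\|,\qquad|\la g,\trace(ab)\ra|\ls\|a\|\,\|b\|.
$$
\end{lem}

\begin{proof}
We have $[ab]_{N,1}\ls\sum_i[a]_{i,2}[b]_{N-i,2}$. In each term one of the two orders is at least $d$. Apply \eqref{LP} to that factor, and apply \eqref{cauchy} and Lemma \ref{weight} to the other. For the second inequality use
$$
\la g,h\ra=C\int_\B(\N+1)\cdots(\N+d)g\cdot\overline{(\N+d+1)\cdots(\N+3d)h}\;\delta^{3d}d\lambda,
$$
which is checked on monomials and gives $|\la g,h\ra|\ls\int[g]_d[h]_{2d}\,d\lambda$.
\end{proof}

Fix a smooth even function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
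$$
\chi_0=\chi,\qquad\chi_k(n)=\chi(2^{-k}n)-\chi(2^{1-k}n)\quad(k\ge1),\qquad W_k=\chi_k(\N),
$$
and $W_k=0$ for $k<0$. For $k\ge1$ the degrees of $W_kf$ lie in $(2^{k-1},2^{k+1})$. Let
$\Sigma_k=\{2^{-k-2}\le1-|z|\le2^{-k-1}\}$.

\begin{lem}\label{dyad}
Let $k,l\ge0$.

{\rm(a)} $\|W_lg\|_\M\ls1$, $\|\N W_lg\|_\M\ls2^l$, and $(W_lg)^\#\ls2^{C|k-l|}\omega$ on $\Sigma_k$.

{\rm(b)} $\int_{\Sigma_k}\omega\,(W_lf)_1^\#\,d\lambda\ls2^{C|k-l|}\int_{\Sigma_l}\omega\,[f]_{2d,1}\,d\lambda$.

{\rm(c)} $\big\|(W_lg)\sum_{i\le l+6}W_if\big\|^2\ls\int_{\Sigma_l}\omega^2|f|_2^2\,d\lambda$.

{\rm(d)} If $|k-k'|\le1$ and $|\Psi|_\infty\le\gamma2^k\omega$ on $\Sigma_k$, then for each $N\ge0$,
$$
|\la\D^{-1}W_k\Phi,\D^{-1}W_{k'}\Psi\ra|\ls\gamma\int_{\Sigma_k}\omega\,\delta\,[\Phi]_{N,1}\,d\lambda.
$$
\end{lem}

\begin{proof}
If a smooth function $\phi$ is supported in $[-C2^l,C2^l]$ and $|\phi^{(i)}|\le C_i2^{-li}$, then
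$$
\phi(\N)f(z)=\int_{-\pi}^\pi\kappa(\theta)f(e^{i\theta}z)\,d\theta,\qquad
|\kappa(\theta)|\ls\kappa_l(\theta):=2^l(1+2^l|\theta|)^{-L},
$$
with $L$ as large as we please. This gives the two multiplier bounds in (a).

Let $r\Sp\subset\Sigma_l$, $0\le\rho\le1$ and $\zeta\in\Sp$. Taking $\phi(n)=\chi_l(n)(\rho/r)^n2^{lN}(n+1)^{-N}$ for $n\ge0$, we obtain
\begin{equation}\label{conv}
|W_lf(\rho\zeta)|_p\ls\int\kappa_l(\theta)\,[f]_{N,p}(re^{i\theta}\zeta)\,d\theta.
\end{equation}
(For $l=0$ only $n=0,1$ occur, and this is trivial.) If $1-\rho\asymp2^{-k}$, then
$$
\varrho(\rho\zeta,re^{i\theta}\zeta)\ls2^{|k-l|}(1+2^l|\theta|)^2.
$$
So we can move the argument of $\omega$ from one of these points to the other at the cost of a factor $2^{C|k-l|}$ and of decreasing $L$. Note also that averaging $2^{l(d-1)}\int_\Sp(\cdot)(r\zeta)\,d\sigma$ over the admissible $r$ gives a quantity comparable to $\int_{\Sigma_l}(\cdot)\,d\lambda$.

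The last assertion of (a) is now \eqref{conv} with $f=g$ and $N=d$. For (b), remove the sign $\#$ by subharmonicity, which enlarges $\Sigma_k$ by a bounded Bergman distance, and apply \eqref{conv} with $N=2d$.

For (c), \eqref{conv} gives $|W_lg(\zeta)|\ls\omega(r\zeta)$. The choice $\phi(n)=\chi(2^{-l-6}n)r^{-n}$ gives
$$
\Big|\sum_{i\le l+6}W_if(\zeta)\Big|_2^2\ls\int\kappa_l(\theta)|f(re^{i\theta}\zeta)|_2^2\,d\theta.
$$
The product in (c) has degree at most $2^{l+8}$, so \eqref{sph} completes the proof of (c).

For (d), let $r\Sp\subset\Sigma_k$. By \eqref{sph}, the inner product equals the $L^2(\sigma)$ inner product of $\phi(\N)(\D^N\Phi)_{(r)}$ and $\Psi_{(r)}$, where
$$
\phi(n)=\chi_k(n)\chi_{k'}(n)c_n(n+1)^{-2-N}r^{-2n}.
$$
The kernel of $\phi(\N)$ is $O(2^{k(d-3-N)}\kappa_k)$. Use the duality of $|\cdot|_1$ and $|\cdot|_\infty$, move the argument of $\omega$, and average over $r$.
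\end{proof}

\section{\bf Damped resolvents}

In this section $A=(A_1,\dots,A_d)$ is the adjoint of a strict row contraction, not necessarily commuting. Let $G\ge0$ and $x$ be Hilbert--Schmidt operators, and let $m=|G|_2^2$. Put
$$
A(z)=\sum z_jA_j,\qquad Q=\Big(I-\sum A_j^*A_j\Big)^{1/2},\qquad Jf=Af-M^*f,
$$
where $Af$ is the column $(A_jf)_j$. For $s\ge0$ the operator
$$
Z_s(z)=I+sG^2-A(z)
$$
has strictly positive real part in a neighborhood of the closed ball. Thus the following functions are holomorphic there:
$$
u_s=Z_s^{-1}x,\qquad b_s=\sqrt s\,Gu_s,\qquad F_s=\sqrt s\,Z_s^{-1}G,\qquad a_s=\sqrt s\,GF_s.
$$
Expanding $\la Jf,Jf'\ra$ and using \eqref{shift}, we obtain the energy identity
\begin{equation}\label{energy}
\la Z_sf,f'\ra+\la f,Z_sf'\ra=\la f(0),f'(0)\ra+\la Qf,Qf'\ra+\la Jf,Jf'\ra+2s\la Gf,Gf'\ra.
\end{equation}

\begin{lem}\label{res}
For $s>0$, $0<r<1$ and $v\in H^2_d\otimes\bS_2$,
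\begin{gather}
\|Qu_s\|^2+\|Ju_s\|^2+2\|b_s\|^2\le|x|_2^2,\qquad
\|QF_s\|^2+\|JF_s\|^2+2\|a_s\|^2\le sm,\label{r1}\\
\|a_sv\|\le\|v\|,\qquad\|J(F_sv)\|\le\|v\|,\qquad\|(F_s)_{(r)}\|_\M\le(1-r^2)^{-1/2},\label{r2}\\
|F_s|_\infty\le\delta^{-1/2},\qquad|(A-\bar z)F_s|_\infty\le1.\label{r3}
\end{gather}
\end{lem}

\begin{proof}
Take $f=f'=u_s$ in \eqref{energy} and use $2\re\la x,u_s(0)\ra-|u_s(0)|_2^2\le|x|_2^2$. This gives the first inequality in \eqref{r1}. The second is its special case $x=\sqrt s\,G$.

For $f=f'=F_sv$, \eqref{energy} gives
$$
\|QF_sv\|^2+\|J(F_sv)\|^2+2\|a_sv\|^2\le2\|v\|\,\|a_sv\|.
$$
This proves the first two inequalities in \eqref{r2}, and also $\|QF_sv\|\le\|v\|$. Replacing $A$ by $rA$, for which $Q^2\ge(1-r^2)I$, proves the third.

Finally, for $e\in\mathcal H$ and $y=F_s(z)e$ we have
$$
2\re\la e,a_se\ra=2\re\la Z_sy,y\ra=\delta|y|^2+|Qy|^2+|(A-\bar z)y|^2+2|a_se|^2,
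$$
which implies \eqref{r3}.
\end{proof}

Put $\Theta(\eta,v)=A\eta\,\N v-\eta\,\p v$. Since $\D Jf=A\D f-\p f$, we have the product rule
\begin{equation}\label{leib}
\D J(\eta v)=(\D J\eta)\,v+\Theta(\eta,v).
\end{equation}

\begin{lem}\label{point}
For $p=1,\infty$ and $i\ge0$,
$$
\delta\,|\Theta(F_s,v)|_p\ls v_p^\#,\qquad\delta\,[\D JF_s]_{i,\infty}\ls1.
$$
\end{lem}

\begin{proof}
The first inequality follows from \eqref{cauchy}, \eqref{r3} and
$$
\Theta(F_s,v)=(A-\bar z)F_s\,\N v-F_s(\p v-\bar z\N v).
$$
For the second, write
$$
\D JF_s=(A-\bar z)\D F_s+\bar zF_s-(\p F_s-\bar z\N F_s).
$$
If $\varrho(z,w)\le2$, then $|z-w|\ls\delta(z)^{1/2}$. By \eqref{r3}, the holomorphic function $w\mapsto(A-\bar z)F_s(w)$ is thus bounded on this ball by a constant. Hence \eqref{cauchy} gives $|\D JF_s|_\infty\ls\delta^{-1}$. One more application of \eqref{cauchy} finishes the proof.
\end{proof}

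If $l\ge k+2$, all degrees of $\Theta(\eta,W_lv)$ are at least $2^{k+1}$, so $W_k\Theta(\eta,W_lv)=0$. Therefore
$$
\D^{-1}\Theta(\eta,v)=\sum_{n\ge-1}\Omega_n(\eta,v),\qquad
\Omega_n(\eta,v)=\sum_{k\ge0}\D^{-1}W_k\Theta(\eta,W_{k-n}v).
$$

\begin{lem}\label{tail}
For $s>0$, $n\ge-1$ and $v\in H^2_d\otimes\bS_2$,
$$
\|\Omega_n(F_s,v)\|\ls2^{-n/2}\|v\|,\qquad\|\Omega_n(F_sv,g)\|\ls2^{-n/4}\|v\|.
$$
\end{lem}

\begin{proof}
Write $F=F_s$. Fix $k$ and put $r=1-2^{-k-1}$, so that
$\|\D^{-1}W_k\Phi\|\ls2^{-k}\|\Phi_{(r)}\|$ for every $\Phi$. The summands in $\Omega_n$ are orthogonal when their indices differ by more than $1$, so it suffices to sum the squares of their norms.

Let $h=\N W_iv$. Its degrees are at least $\max(1,2^{i-1})$, and $\|h\|\ls2^i\|W_iv\|$. By \eqref{shift},
$$
\Theta(F,W_iv)=J(Fh)+\big(M^*(Fh)-FM^*h\big).
$$
Apply \eqref{r2} to the first term. The dilation of the second term is $r^{-1}$ times the same expression for $F_{(r)}$ and $h_{(r)}$, to which Lemma \ref{comm} and \eqref{r2} apply. We obtain
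\begin{equation}\label{one}
\|\Theta(F,W_iv)_{(r)}\|\ls2^{(k+i)/2}\|W_iv\|,\qquad i\le k+10.
\end{equation}
Taking $i=k-n$ proves the first assertion.

For the second, put $l=k-n\ge0$ and $p=W_lg$. Let
$$
v'=\sum_{i\le l+6}W_iv,\qquad v''=\sum_{l+6<i\le k+1}W_iv.
$$
The remaining part of $v$ has degrees greater than $2^{k+1}$ and does not contribute to $W_k\Theta(Fv,p)$.

Since $p$ is scalar, $\Theta(Fv',p)=\Theta(F,pv')-p\,\Theta(F,v')$. By \eqref{one} and Lemma \ref{dyad}(a),
$$
\|\D^{-1}W_k\Theta(Fv',p)\|\ls2^{-n/2}\Big(\|pv'\|+\sum_{i\le l+6}2^{(i-l)/2}\|W_iv\|\Big).
$$
The squares of the expression in parentheses, summed over $l$, total $O(\|v\|^2)$ by Lemmas \ref{dyad}(c) and \ref{weight}.

If $v''\ne0$, then $k\ge l+6$. Put $\eta=Fv''$ and write
$$
\Theta(\eta,p)=(J\eta)\N p+\Theta_0(\eta),\qquad\Theta_0(\eta)=(M^*\eta)\N p-\eta\,\p p.
$$
The first term has norm $O(2^l\|v''\|)$. In $W_k\Theta_0(\eta)$ we may replace $\eta$ by its part $\eta'$ with degrees in $[2^{k-2},2^{k+1}]$, and $\|\eta'\|\ls2^{k/2}\|v''\|$ by \eqref{r2}. On the sphere,
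$$
\Theta_0(\eta')=(M^*\eta'-\bar z\eta')\N p-\eta'(\p p-\bar z\N p).
$$
Here $|\N p|\ls2^l$. Also $|\p p-\bar z\N p|\ls2^{l/2}$. Indeed, by Bernstein's inequality $p$ is bounded in the ball of radius $1+2^{-l}$, and that ball contains the complex tangential discs of radius $2^{-l/2}$ centered on $\Sp$.

For $f$ homogeneous of degree $N\ge1$, \eqref{shift} and \eqref{sph} give
$$
\int_\Sp|M^*f-\bar zf|_2^2\,d\sigma=\frac{d-1}N\int_\Sp|f|_2^2\,d\sigma,
$$
and the functions $M^*f-\bar zf$ for different $N$ are orthogonal in $L^2(\sigma)$. All degrees involved are comparable to $2^k$, so \eqref{sph} yields
$$
\|W_k\Theta_0(\eta')\|\ls(2^{l-k/2}+2^{l/2})\|\eta'\|\ls2^{(k+l)/2}\|v''\|.
$$
Thus $\|\D^{-1}W_k\Theta(Fv'',p)\|\ls2^{-n/2}\|v''\|$. Since $\sum_k\|v''\|^2\ls(n+2)\|v\|^2$, the lemma follows.
\end{proof}

\section{\bf The trace of a damped resolvent}

The following theorem is the only place where commutativity is used.

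\begin{thm}\label{key}
Let $A$ be the adjoint of a commuting row contraction, and let $G\ge0$ and $x$ be Hilbert--Schmidt operators. Put
$$
h(z)=\trace\big(G(I+G^2-A(z))^{-1}x\big).
$$
Then $|\la g,h\ra|\ls|G|_2\,|x|_2$ for every polynomial $g$ with $\|g\|_\M\le1$.
\end{thm}

\begin{proof}
Replacing $A$ by $rA$ replaces $h$ by $h_{(r)}$. So we may assume that the row contraction is strict and use the notation of Section 3. Put $E=m^{1/2}|x|_2$.

\smallskip
{\it Step 1. Reduction to one term.} Apply \eqref{energy} with $s=1$, $f=u_1$ and $f'=gF_1$. The left side is
$\la x,g(0)F_1(0)\ra+\la h,g\ra$. The terms involving values at the origin are $O(E)$. So are $\la Qu_1,gQF_1\ra$ and $\la b_1,ga_1\ra$, by \eqref{r1}. By \eqref{leib},
$$
J(gF_1)=\D^{-1}(g\,\D JF_1)+\D^{-1}\Theta(F_1,g).
$$
The first summand has norm $O(m^{1/2})$ by \eqref{neg} and \eqref{r1}. It remains to prove that
\begin{equation}\label{goal}
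|\la Ju_1,\D^{-1}\Theta(F_1,g)\ra|\ls E.
\end{equation}

\smallskip
{\it Step 2. Varying the damping on the left.} Since the $A_j$ commute, $M_j^*(A(z)^nx)=A_jA(z)^{n-1}x$ for $n\ge1$. Hence $Ju_0=0$. Differentiating the resolvent in $s$ gives
$$
\frac d{ds}Ju_s=-s^{-1}J(F_sb_s),\qquad\frac{d^2}{ds^2}Ju_s=2s^{-2}J(F_sa_sb_s).
$$
By Lemma \ref{res}, these are $O(s^{-1})$ and $O(s^{-2})$ as $s\to\infty$. Integrating twice, we obtain
\begin{equation}\label{left}
Ju_1=-2\int_0^\infty\min(1,s^{-1})\,J(F_sa_sb_s)\,\frac{ds}s.
\end{equation}
Fix $s>0$ and put $v=a_sb_s$. Then $\|v\|\le|x|_2$ and $\|a_s\|\,\|b_s\|\le s^{1/2}E$. By \eqref{leib},
$$
J(F_sv)=\sum_{\nu\ge-2}X_\nu,\qquad X_{-2}=\D^{-1}\big((\D JF_s)v\big),\qquad X_\nu=\Omega_\nu(F_s,v)\quad(\nu\ge-1).
$$
Lemma \ref{tail} gives
\begin{equation}\label{X}
\|X_\nu\|\ls2^{-\nu/2}|x|_2
\end{equation}
for $\nu\ge-1$. The same bound for $\nu=-2$ follows by subtraction from \eqref{r2}.

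\smallskip
{\it Step 3. A Carleson measure estimate.} Let $\nu\ge-2$, $n\ge-1$ and $q=\nu+n+3$. We claim that there is $C_0\ge0$, depending only on $d$, such that for every $t>0$,
\begin{equation}\label{carl}
|\la X_\nu,\Omega_n(F_t,g)\ra|\ls2^{C_0q}s^{1/2}E.
\end{equation}
Write $X_\nu=\sum_k\D^{-1}W_k\Phi_k$, where $\Phi_k=\Theta(F_s,W_{k-\nu}v)$ for $\nu\ge-1$ and $\Phi_k=(\D JF_s)v$ for $\nu=-2$. For $|k-k'|\le1$, Lemmas \ref{point} and \ref{dyad}(a) show that
$$
|\Theta(F_t,W_{k'-n}g)|_\infty\ls2^{Cq}2^k\omega\quad\text{on }\Sigma_k.
$$
By Lemma \ref{dyad}(d), the left side of \eqref{carl} is at most
$$
C2^{Cq}\sum_k\int_{\Sigma_k}\omega\,\delta\,[\Phi_k]_{N,1}\,d\lambda,
$$
where we may choose $N$.

For $\nu\ge-1$ take $N=0$. By Lemmas \ref{point}, \ref{dyad}(b) and \ref{prod}, the sum is
$$
\ls2^{Cq}\int_\B\omega\,[a_sb_s]_{2d,1}\,d\lambda\ls2^{Cq}s^{1/2}E.
$$
For $\nu=-2$ take $N=4d$. The Leibniz rule, Lemma \ref{point} and \eqref{cauchy} give
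$$
\delta\,[(\D JF_s)v]_{4d,1}\ls\sum_{i\le2d}[a_sb_s]_{4d-i,1}+\sum_{2d<i\le4d}[JF_s]_{i+1,2}\;v_2^\#.
$$
Multiply by $\omega$ and integrate. The first sum contributes $O(\|a_s\|\,\|b_s\|)$ by Lemma \ref{prod}. The second contributes $O(\|JF_s\|\,\|v\|)$ by \eqref{LP} and Lemma \ref{weight}. Both are $O(s^{1/2}E)$ by \eqref{r1}. This proves \eqref{carl}.

\smallskip
{\it Step 4. Varying the damping on the right.} Differentiating $Z_\tau^{-1}G$ in $\tau$, we find that for $t\ge1$,
$$
F_1=t^{-1/2}F_t+\int_1^tF_\tau\,(\tau^{-1/2}a_\tau)\,\frac{d\tau}\tau.
$$
Here $\|\tau^{-1/2}a_\tau\|\le m^{1/2}$ by \eqref{r1}. Apply \eqref{carl} to the first term, and apply \eqref{X} and Lemma \ref{tail} to the integral. This yields
$$
|\la X_\nu,\Omega_n(F_1,g)\ra|\ls\big(2^{C_0q}(s/t)^{1/2}+2^{-q/4}\log t\big)E.
$$
Choose
$$
t=\max\big(1,s^{1/2}4^{(C_0+1)q}\big),\qquad\varepsilon=\frac1{16(C_0+1)}.
$$
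The first term in parentheses is at most $2^{-q}s^{1/4}$. The second vanishes if $t=1$. Otherwise it is $O(2^{-q/8}s^{\varepsilon/2})$, because $\log t\le t^\varepsilon/\varepsilon$. Summing over $\nu$ and $n$, we get
$$
|\la J(F_sa_sb_s),\D^{-1}\Theta(F_1,g)\ra|\ls(s^{1/4}+s^{\varepsilon/2})E.
$$
The right side is integrable with respect to $\min(1,s^{-1})\,ds/s$. Thus \eqref{left} implies \eqref{goal}.
\end{proof}

\section{\bf The main result}

Let $\M_*$ be the set of holomorphic functions $h$ for which the functional $g\mapsto\la g,h\ra$, defined on polynomials, extends to a weak-star continuous functional on $\M$. We keep the same notation for the extension. The Fej\'er means of a multiplier converge weak-star and do not increase its norm. Hence the norm $\|h\|_*$ of the extension can be computed on polynomials, and $\M_*$ is complete in this norm. Clearly $H^2_d\subset\M_*$.

Approximating $a$ and $b$ by polynomials in Lemma \ref{prod}, we see that
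\begin{equation}\label{ac1}
\trace(ab)\in\M_*,\qquad\|\trace(ab)\|_*\ls\|a\|\,\|b\|.
\end{equation}
Next, \eqref{r1} applied to $rA$ with $r\to1$ shows that for the adjoint $A$ of {\it any} row contraction,
\begin{equation}\label{smooth}
\|G(I+sG^2-A(z))^{-1}x\|^2\le\frac{|x|_2^2}{2s}.
\end{equation}
In particular, the function $h$ of Theorem \ref{key} belongs to $H^2_d$ when $x$ has finite rank. By that theorem and approximation of $x$, we have in general
\begin{equation}\label{ac2}
h\in\M_*,\qquad\|h\|_*\ls|G|_2\,|x|_2.
\end{equation}

Let $f=\sum f_n$ be the homogeneous expansion of a holomorphic function on $\B$. For a strict row contraction $R$ we put $f(R)=\sum f_n(R)$. The formula
$$
f_n(R)=c_n\int_\Sp f_n(\zeta)\Big(\sum_j\bar\zeta_jR_j\Big)^nd\sigma(\zeta)
$$
shows that this series converges in norm. It also shows that the series for $f(R)-f(T)$ converges in $\bS_1$ when both tuples are strict and $R-T\in\bS_1$.

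\begin{thm}\label{main}
Let $T$ be a commuting row contraction and let $R$ be a row contraction with $R_j-T_j\in\bS_1$, $1\le j\le d$. Then there exist weak-star continuous functionals $\bxi_1,\dots,\bxi_d$ on $\M$ such that $\|\bxi_j\|\le C_d\|R-T\|_{\bS_1}$ and \eqref{tf} holds for all polynomials $f$. Moreover, if $f$ is holomorphic in $\B$ and all $\p_jf$ belong to $\M$, then
\begin{equation}\label{abel}
\lim_{r\uparrow1}\trace\big(f(rR)-f(rT)\big)=\sum_{j=1}^d\bxi_j(\p_jf).
\end{equation}
\end{thm}

\begin{proof}
Put $A_j=T_j^*$ and $B_j=R_j^*$. The polar decomposition of the column $B-A$ gives
$$
B_j-A_j=U_jG^2,\qquad G\ge0,\qquad\sum U_j^*U_j\le I,\qquad m:=|G|_2^2=\|R-T\|_{\bS_1}.
$$
Let $Z(z)=I+G^2-A(z)$. Let $V$ be either the tuple $U$ or the zero tuple. For $0\le\tau\le1$ put
$$
X_V(z)=(I+V(z))G,\qquad Z_{V,\tau}=Z-\tau X_VG,\qquad\beta_{V,\tau}=GZ_{V,\tau}^{-1}X_V.
$$
We have
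$$
Z_{V,\tau}(z)=I+(1-\tau)G^2-\sum_jz_j(A_j+\tau V_jG^2).
$$
The tuple $A+\tau VG^2$ is a convex combination of $A$ and $B$. Hence $Z_{V,\tau}$ is invertible in $\B$, and \eqref{smooth} gives
\begin{equation}\label{beta}
\|\beta_{V,\tau}\|\ls m^{1/2}(1-\tau)^{-1/2}.
\end{equation}

The logarithmic derivative in $\tau$ of $\det(Z_{V,\tau}Z^{-1})$ is $-\trace\beta_{V,\tau}$. Also $Z_{U,1}=I-B(z)$ and $Z_{0,1}=I-A(z)$. Therefore
$$
\det\big((I-B(z))(I-A(z))^{-1}\big)=e^{-h(z)},\qquad h=\int_0^1\trace(\beta_{U,\tau}-\beta_{0,\tau})\,d\tau.
$$
Applying $\N$ to the logarithm, we obtain $\N h=\sum_{n\ge1}\trace(B(z)^n-A(z)^n)$. It follows that for every polynomial $f$,
\begin{equation}\label{pair}
\trace\big(f(R)-f(T)\big)=\la f,\N h\ra=\la\N f,h\ra.
\end{equation}
Indeed, for $f=\la z,w\ra^n$ the first two expressions both equal the complex conjugate of $\trace(B(w)^n-A(w)^n)$, and such $f$ span the polynomials.

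By the resolvent identity, $\beta_{V,\tau}=\beta_{V,0}+\tau\beta_{V,0}\beta_{V,\tau}$. Put $\gamma_V=\int_0^1\tau\beta_{V,\tau}\,d\tau$. Then $\|\gamma_V\|\ls m^{1/2}$ by \eqref{beta}, and
$$
h=h_0+\sum_{j=1}^dz_jh_j,\qquad
h_0=\trace(\beta_{U,0}\gamma_U-\beta_{0,0}\gamma_0),\qquad
h_j=\trace(GZ^{-1}U_jG).
$$
By \eqref{ac1} and \eqref{ac2}, each of $h_0,\dots,h_d$ lies in $\M_*$ and has norm $O(m)$. Define
$$
\bxi_j(g)=\la g,h_j\ra+\la z_jg,h_0\ra,\qquad g\in\M.
$$
Since $M_j^*\N f=\p_jf$ and $\N f=\sum z_j\p_jf$, formula \eqref{pair} is \eqref{tf}.

Finally, let $\p_jf\in\M$ for all $j$. Summing \eqref{tf} over the homogeneous parts of $f_{(r)}$ gives
$$
\trace\big(f(rR)-f(rT)\big)=r\sum_j\bxi_j\big((\p_jf)_{(r)}\big).
$$
Dilations of a multiplier converge to it weak-star, which proves \eqref{abel}.
\end{proof}

{\bf Remark.} For commuting $n\times n$ matrices with joint eigenvalues $\lambda_i$ and $\mu_i$, Theorem \ref{main} gives
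$$
\Big|\sum_{i=1}^nf(\mu_i)-\sum_{i=1}^nf(\lambda_i)\Big|\le C_d\max_j\|\p_jf\|_\M\,\|R-T\|_{\bS_1}
$$
with a constant independent of $n$. Here $T$ and $R$ are row contractions and need not be normal.

\medskip

We now show that neither the class of functions nor the commutativity assumption in Theorem \ref{main} can be relaxed.

\begin{thm}\label{sharp}
Let $f$ be holomorphic in $\B$. Let $\Lambda(f)$ be the supremum of
$$
\frac{|\trace(f(R)-f(T))|}{\|R-T\|_{\bS_1}}
$$
over all pairs of distinct strict row contractions with trace class difference such that $T$ is commuting. Then
$$
\max_j\|\p_jf\|_\M\le\Lambda(f)\le C_d\max_j\|\p_jf\|_\M.
$$
In particular, $\Lambda(f)<\infty$ if and only if all $\p_jf$ are multipliers.

If $d\ge2$ and $f=z_2(1-z_1)^{1/2}$, then all $\p_jf$ are multipliers, but the supremum becomes infinite when $T$ is not required to commute.
\end{thm}

\begin{proof}
A pair of strict row contractions has the form $(rT',rR')$ with $r<1$ and with row contractions $T'$, $R'$. So the upper bound follows from Theorem \ref{main} applied to $f_{(r)}$.

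For any strict row contraction $T$ and any trace class tuple $K$,
\begin{equation}\label{der}
\frac d{d\varepsilon}\trace\big(f(T+\varepsilon K)-f(T)\big)\Big|_{\varepsilon=0}=\sum_j\trace\big((\p_jf)(T)K_j\big),
\end{equation}
as one checks on the functions $\la z,w\ra^n$. Taking for $K$ a rank one operator in a single coordinate, we see that the supremum in question is at least $\|(\p_jf)(T)\|$ for every admissible $T$. The choice $T=(rM_1,\dots,rM_d)$ with $r\to1$ gives the lower bound.

Now let $f=z_2(1-z_1)^{1/2}$. The derivative $\p_2f$ is a bounded function of $z_1$, and so is a multiplier. We have $\p_1f=-\frac12z_2\phi(z_1)$, where
$$
\phi(\zeta)=(1-\zeta)^{-1/2}=\sum\phi_n\zeta^n,\qquad\phi_n\asymp(n+1)^{-1/2}.
$$
The space $H^2_d$ is the orthogonal sum of the subspaces $\{z_2^{\alpha_2}\cdots z_d^{\alpha_d}u(z_1)\}$, with squared norms $(\alpha!/k!)\|u\|_k^2$, where $k=|\alpha|$. Here $\|\cdot\|_0$ is the Hardy norm, and for $k\ge1$,
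$$
\|u\|_k^2=\frac k\pi\int_{|\zeta|<1}|u|^2(1-|\zeta|^2)^{k-1}dA.
$$
Multiplication by $z_2$ takes $k$ to $k+1$ and does not increase $\alpha!/k!$. We have $\|\phi u\|_{k+1}\ls\|u\|_k$ uniformly in $k$. For $k\ge1$ this holds because $|\phi|^2(1-|\zeta|^2)\le2$. For $k=0$ it holds because $|1-\zeta|^{-1}dA$ is a Carleson measure. Thus $\p_1f\in\M$.

On $\mathbb Ce\oplus\ell^2$ define
$$
X_1e=e,\qquad X_1e_i=e_{i+1},\qquad X_2e=e_0,\qquad X_2e_i=0\qquad(i\ge0),
$$
and $X_j=0$ for $j>2$. This is a row contraction, and
$(z_2z_1^n)(X)e=(n+1)^{-1}\sum_{i\le n}e_i$. Hence
$$
4\|(\p_1f)(rX)e\|^2=\sum_{i\ge0}\Big(\sum_{n\ge i}\frac{r^{n+1}\phi_n}{n+1}\Big)^2.
$$
As $r\to1$, the inner sum increases to a number comparable to $(i+1)^{-1/2}$. So the left side tends to infinity, and \eqref{der} completes the proof.
\end{proof}

{\bf Remark.} Three questions are not answered here. First, the lower bound in Theorem \ref{sharp} uses noncommuting $R$. When both tuples commute, we do not know whether $\|\p_jf\|_\M$ can be replaced by the supremum norm, that is, whether the $\bxi_j$ can be taken to be measures on $\Sp$. Second, for general $f$ the trace in \eqref{abel} is an Abel limit. We do not determine when $f(R)-f(T)$ itself is of trace class. Third, our method uses the geometry of the ball and does not apply to the polydisc setting of \cite{Sk}.

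\end{document}
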